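\documentclass[aps,pra,twocolumn,amsmath,amssymb,10pt]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Linear key-rate scaling in satellite QKD with a multimode quantum dot source and a white-light decoy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum key distribution (QKD) with a quantum dot (QD) source is limited at satellite losses by rare multi-photon pulses. Without decoy states, the key rate falls as the square of the transmittance. Decoy states restore linear scaling, but they assume that the temporal and spectral mode of a photon reveals nothing about the intensity setting, and QD emission need not satisfy this. Here we remove that assumption by replacing the vacuum decoy with faint white light, sent through the same filter as the QD photons. We prove a composable finite-key bound against general attacks for any mode structure, with no photon-number cutoff and no detector at the transmitter. Asymptotically, upper bounds on $g^{(2)}(0)$ and on the mean photon number $\mu$ limit multi-photon pulses to a fraction of about $g^{(2)}(0)\mu D$ of the detections at every loss, where $D$ is the time--bandwidth product of the filter. An explicit attack shows that $D$ cannot be replaced by much less than $D-1$. For a model QD with $\mu=0.4$, $g^{(2)}(0)=0.015$ and $D=10$, the bound gives $4.5\times10^4$ bits in a 100~s pass at 35~dB, where the decoy-free rate is zero even for infinite blocks. A bound on $g^{(3)}$ extends the key to 40~dB.
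\end{abstract}

\maketitle

\section{Introduction}

Satellites can carry quantum key distribution (QKD)~\cite{bb84} over intercontinental distances~\cite{liao}, but each pass is short and lossy. Chaiwongkhot \emph{et al.}~\cite{source} showed that a nanowire quantum dot (QD) can support BB84 under these conditions, and projected a clear advantage over weak coherent pulses (WCP) at 40\% extraction efficiency. Their analysis concedes every multi-photon pulse to the eavesdropper~\cite{blms,gllp}. Later work has tightened the statistics~\cite{morrison,pousa}, surpassed the WCP rate at moderate loss~\cite{zhang}, and included receiver imperfections~\cite{corrigan}. These decoy-free analyses share a ceiling: even with optimal attenuation of the source, the rate is of order $\eta^2/g^{(2)}(0)$ at small transmittance $\eta$~\cite{waks}. Distilling key from two-photon pulses~\cite{tamaki} moves the ceiling to a higher photon number, at the price of a low error tolerance.

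A rate linear in $\eta$ is obtained with decoy states~\cite{hwang,lmc,wang}, which have been adapted to non-Poissonian light~\cite{foletto}, to a monitored source~\cite{adachi}, and to QDs with a modulated pump~\cite{bloom,barnes}. The method assigns one yield to each photon number. Helwig \emph{et al.}~\cite{helwig} pointed out that this fails for multimode light, and repaired the analysis for down-conversion sources. Distinguishable laser decoys were treated in Ref.~\cite{huang}. The issue also concerns QDs, because the two photons produced by re-excitation occupy different temporal modes~\cite{jehle}. We show below that an eavesdropper can use such a mode to defeat attenuated decoys completely.

Here, we obtain linear scaling with no knowledge of the modes that the QD emits. The only change to the vacuum-plus-weak-decoy protocol~\cite{ma} is that the vacuum is replaced by faint broadband chaotic light. To favour multi-photon pulses, the eavesdropper must transmit some rare mode far better than the honest channel does. White light occupies every mode that the transmitter can emit, so its count rate exposes this. Testing with a state that over-represents the dangerous components is Hwang's idea~\cite{hwang}, and operator inequalities between test and signal states were used for twin-field QKD by Maeda \emph{et al.}~\cite{maeda}. Chaotic light has itself served as a QKD source~\cite{curty,kumar}. To our knowledge, it has not been used to certify another source, and no earlier analysis gives a linear rate for a source known only through $\mu$ and $g^{(2)}(0)$. This work is theoretical.

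\section{Proposed setup}
\label{sec:setup}

Alice's transmitter contains the QD, a variable attenuator, and a broadband source that we call the lamp. Light from either source passes through one polarizer, one spectral filter and time gate, and a polarization encoder.

\emph{The QD.} Let $\mathcal H$ be the space of temporal and spectral modes of one pulse at the filter input. It may have infinite dimension. As in Ref.~\cite{source}, pulses have no coherence between photon numbers. The state is $\bigoplus_n\varrho_n$, where $\varrho_n$ is an \emph{arbitrary} positive operator on the symmetric subspace of $\mathcal H^{\otimes n}$, with trace $p_n$. For some $J\ge2$, Alice knows bounds
\begin{equation}
\langle n(n-1)\cdots(n-k+1)\rangle=g^{(k)}\mu^k\le G_k
\label{eq:moments}
\end{equation}
for $2\le k\le J$, where $\mu=\langle n\rangle$. Thus $J=2$ needs only the brightness and a Hanbury Brown--Twiss measurement. Pulses are independent but need not be identical. Classical drift or blinking known to the eavesdropper, Eve, is allowed if independence and Eq.~\eqref{eq:moments} hold conditional on it.

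\emph{The filter.} The filter and gate act on each photon as a linear contraction $F$. We write $A=FF^\dagger\le1$, and $D=\Tr A$ for the time--bandwidth product. The attenuator has a mode-independent transmission $t\in(0,1)$.

\emph{The lamp.} Define
\begin{equation}
r=\max_{1\le k<J}\Big(\frac{G_{k+1}}{k!}\Big)^{1/k},\quad
\nu=\frac{tr}{1-tr},\quad \delta=\frac{t^JG_J}{J!},
\label{eq:r}
\end{equation}
with $tr<1$. After the filter, the lamp light is chaotic (phase-insensitive and Gaussian). Its first-order correlation operator $M$ satisfies
\begin{equation}
M\ge\nu A,\qquad \Tr M\le\lambda.
\label{eq:lamp}
\end{equation}
The first condition holds if the lamp puts at least $\nu$ photons on average into every input mode. The second bounds its output photon number. A flat lamp has $\lambda=\nu D$. In our examples $\nu\lesssim10^{-3}$.

\emph{The protocol.} In each of $N$ rounds, Alice and Bob independently choose basis $Z$ with probability $q$, and $X$ otherwise. Alice encodes a random bit. In $X$ she sends the unattenuated QD pulse, which we call the signal. In $Z$ she sends the signal, the attenuated QD pulse, or the lamp alone, with probabilities $K_s$, $K_d$ and $K_l$. We denote these three states, after the filter and before encoding, by $\rho$, $\sigma$ and $\tau$.

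The encoder is ideal, settings do not affect other rounds, and light absorbed inside the transmitter is inaccessible to Eve. Bob's no-click operator is the same for both bases, as for an active basis choice with identical detectors. Double clicks are assigned a random bit.

All announcements follow the last round and are authenticated. Let $N_Z$ be the number of rounds in which both parties chose $Z$, and $n_s,n_d,n_l$ the detections among them for the three settings. Let $n_e$ be the number of errors in rounds where both chose $X$. The $n_s$ signal bits form the raw key. Alice sends $\Lambda$ bits for error correction, with $\Lambda$ fixed by the announced counts. The parties compare a two-universal hash of $\lceil\log_2(1/\varepsilon)\rceil$ bits, abort if it differs, and otherwise apply two-universal privacy amplification.

\section{Quantum Dot QKD}
\label{sec:qd}

Our main result is that, under these assumptions, the key of length
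\begin{equation}
L=\Big\lfloor s^L\Big[1-H\Big(\frac{\Phi^U}{s^L}\Big)\Big]-\Lambda-3\log_2\frac1\varepsilon\Big\rfloor
\label{eq:key}
\end{equation}
is $\varepsilon$-correct and $4\varepsilon$-secret against general attacks. Here $H$ is the binary entropy, $s^L=n_s-\max\{m^U,0\}$, and the protocol aborts if $s^L<2\Phi^U$ or $L\le0$. The number of multi-photon bits in the raw key is bounded by
\begin{equation}
m^U=\frac{\ln\frac1\varepsilon+N_Zz\delta-\ln\!\big(w_1^{n_s}w_d^{n_d}w_l^{n_l}\big)}{\ln(w_2/w_1)},
\label{eq:mU}
\end{equation}
where
\begin{align}
w_1&=1-\frac{zt}{K_s}, & w_d&=1+\frac{z}{K_d},\nonumber\\
w_2&=1-\frac{zt^2}{K_s}, & w_l&=1-\frac{z(1-t)e^\lambda}{K_l}.
\label{eq:w}
\end{align}
The number of phase errors in the remaining bits is bounded by
\begin{equation}
\Phi^U=\frac{2\ln\frac1\varepsilon-n_e\ln(1-u)}{\ln(1+u/\gamma)},\qquad
\gamma=\frac{q^2K_s}{(1-q)^2}.
\label{eq:phi}
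\end{equation}
The parameters $u\in(0,1)$ and $z>0$ are fixed before the run, with $z$ small enough that all four weights are positive. The proof has four steps.

\emph{First, we compare the three states.} Write $\rho_k$, $\sigma_k$ and $\tau_k$ for their $k$-photon blocks, and split $\rho=\rho_{\le1}+\rho_{\ge2}$. We claim that
\begin{equation}
\sigma\le t\rho_{\le1}+t^2\rho_{\ge2}+(1-t)e^\lambda\tau+\Delta,
\label{eq:dom}
\end{equation}
for an operator $\Delta\ge0$ with $\Tr\Delta\le\delta$.

Let $B=F^\dagger F$. Each photon is either transmitted by $\sqrt tF$ or lost, with loss operator $1-tB$. Hence
\begin{equation}
\sigma_k=t^k\sum_{j\ge0}\binom{k+j}{k}F^{\otimes k}
\Tr_j\!\big[(1-tB)^{\otimes j}\varrho_{k+j}\big]F^{\dagger\otimes k},
\end{equation}
where $(1-tB)^{\otimes j}$ and the partial trace $\Tr_j$ act on the last $j$ photons. Setting $t=1$ gives $\rho_k$. The difference $\sigma_k-t^k\rho_k$ is therefore the same sum with $(1-tB)^{\otimes j}$ replaced by
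\begin{equation}
C_j=(1-tB)^{\otimes j}-(1-B)^{\otimes j}.
\end{equation}
All factors commute and lie between 0 and 1, so replacing them one at a time gives $0\le C_j\le j(1-t)$. The operator $\Tr_j[C_j\varrho_{k+j}]$ is then positive, with trace at most $j(1-t)p_{k+j}$. A positive operator is at most its trace times the identity. Moreover, for $1\le k<J$,
\begin{equation}
\sum_j\binom{k+j}{k}j\,p_{k+j}\le\frac{G_{k+1}}{k!}\le r^k .
\end{equation}
On the symmetric subspace we thus have
\begin{equation}
\sigma_k\le t^k\rho_k+(1-t)(tr)^kA^{\otimes k},\quad 1\le k<J.
\label{eq:sigk}
\end{equation}

The blocks of a chaotic state are
\begin{equation}
\tau_k=\frac{[M(1+M)^{-1}]^{\otimes k}}{\det(1+M)},
\end{equation}
again restricted to the symmetric subspace. The function $x/(1+x)$ is operator monotone and $A\le1$, so Eq.~\eqref{eq:lamp} gives
\begin{equation}
\frac{M}{1+M}\ge\frac{\nu A}{1+\nu A}\ge\frac{\nu A}{1+\nu}=trA.
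\end{equation}
Tensor products preserve the order of positive operators, and $\det(1+M)\le e^{\Tr M}\le e^\lambda$. Therefore $e^\lambda\tau_k\ge(tr)^kA^{\otimes k}$. With Eq.~\eqref{eq:sigk} and $t^k\le t^2$ for $k\ge2$, this proves Eq.~\eqref{eq:dom} in the blocks $1\le k<J$.

In the vacuum block, $e^\lambda\tau_0\ge1$ and
\begin{equation}
\sigma_0=\sum_k(1-t)^k\Tr\rho_k\le t\rho_0+1-t.
\end{equation}
For the remaining blocks take $\Delta=\bigoplus_{k\ge J}\sigma_k$. Its trace is the probability that at least $J$ photons are transmitted. This is at most the mean number of transmitted $J$-tuples, which is at most $\delta$.

\emph{Second, we count the multi-photon bits.} Since $\rho$ is block diagonal, Alice could measure the photon number of each signal without disturbing it. Let $m$ be the number of raw key bits from signals with two or more photons.

Condition on all bases and on Alice's bit values. The encoder, the other rounds, Eve's attack and Bob's detectors then define one joint measurement $\{\Omega_S\}$ on the $N_Z$ unencoded pulses. Its outcome $S$ is the set of these rounds in which Bob clicks. The measurement does not depend on Alice's settings in these rounds, which are announced only afterwards. Define
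\begin{align}
\bar\rho&=K_s\rho+K_d\sigma+K_l\tau,\\
\tilde\rho&=K_s(w_1\rho_{\le1}+w_2\rho_{\ge2})+K_dw_d\sigma+K_lw_l\tau.
\end{align}
By Eqs.~\eqref{eq:w} and \eqref{eq:dom},
\begin{equation}
\tilde\rho-\bar\rho=z\big[\sigma-t\rho_{\le1}-t^2\rho_{\ge2}-(1-t)e^\lambda\tau\big]\le z\Delta.
\end{equation}
So both $\tilde\rho$ and $\bar\rho$ lie between $0$ and $\bar\rho+z\Delta$. Adding a round index $i$, the variable $W=w_1^{n_s-m}w_2^mw_d^{n_d}w_l^{n_l}$ has mean
\begin{align}
\langle W\rangle&=\sum_S\Tr\Big[\Omega_S\bigotimes_{i\in S}\tilde\rho^{(i)}\bigotimes_{i\notin S}\bar\rho^{(i)}\Big]\nonumber\\
&\le\prod_i\Tr\big[\bar\rho^{(i)}+z\Delta^{(i)}\big]\le e^{N_Zz\delta},
\end{align}
where we used $\sum_S\Omega_S=1$. By Markov's inequality, $W\le e^{N_Zz\delta}/\varepsilon$ except with probability $\varepsilon$. Taking logarithms and using $w_2>w_1$ gives
\begin{equation}
\Pr[m>m^U]\le\varepsilon.
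\label{eq:pm}
\end{equation}

\emph{Third, we bound the phase errors}, by Bernoulli sampling as in Ref.~\cite{kawakami}. Call a signal untagged if it has at most one photon. Alice can prepare it by measuring a qubit that she keeps. The qubit is maximally entangled with the polarization of a single photon, and is maximally mixed for an empty pulse. This joint state does not depend on her basis, whatever the mode of the photon. Whether Bob clicks does not depend on his basis either. Both basis choices can thus be postponed until after the click. Each detected untagged round with matching bases is then, independently, a key round with probability $\gamma/(1+\gamma)$ and an $X$ round otherwise.

Suppose that both parties measured all these rounds in $X$. Let $\Phi$ be the number of errors in the key rounds, and $n_e'\le n_e$ the number in the $X$ rounds. Each error contributes a mean factor $[\gamma(1+u/\gamma)+1-u]/(1+\gamma)=1$ to the product $(1+u/\gamma)^\Phi(1-u)^{n_e'}$. The product has mean one, and Markov's inequality gives
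\begin{equation}
\Pr[\Phi>\Phi^U]\le\varepsilon^2.
\label{eq:pphi}
\end{equation}

\emph{Finally, we extract the key.} We use four standard properties of smooth entropies~\cite{tr,tl}.
(i)~For $s$ qubits measured in $Z$ or $X$, and disjoint systems $\mathcal E$ and $\mathcal B$, $H^\kappa_{\min}(Z|\mathcal E)+H^\kappa_{\max}(X|\mathcal B)\ge s$.
(ii)~If a measurement of $\mathcal B$ predicts $X$ with at most $\phi\le s/2$ errors, except with probability $\kappa^2$, then $H^\kappa_{\max}(X|\mathcal B)\le sH(\phi/s)$.
(iii)~Revealing $b$ classical bits lowers $H^\kappa_{\min}$ by at most $b$.
(iv)~Two-universal hashing to $L$ bits gives a key within trace distance $2\kappa+\frac12 2^{(L-H^\kappa_{\min})/2}$ of an ideal one.

As in Ref.~\cite{tupkary}, we condition on the classical record $c$. It lists the settings, bases, clicks, tags and $X$-round data, and it fixes $L$, $\Phi^U$ and $s=n_s-m$. Put $\kappa_c^2=\Pr[\Phi>\Phi^U|c]$.

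Consider a record with $m\le m^U$ and no abort, so that $s\ge s^L\ge2\Phi^U$. By (i) and (ii), the untagged bits have $\kappa_c$-smooth min-entropy at least $s[1-H(\Phi^U/s)]$, and hence so does the whole raw key. This expression increases with $s$ for $s\ge2\Phi^U$, so we may replace $s$ by $s^L$. Error correction, the verification hash and its one-bit result reveal at most $\Lambda+\log_2(4/\varepsilon)$ bits. By (iii), (iv) and Eq.~\eqref{eq:key}, the distance from an ideal key is at most $2\kappa_c+\varepsilon$. Aborting on a failed verification cannot increase it.

Equation~\eqref{eq:pphi} gives $\langle\kappa_c\rangle\le\langle\kappa_c^2\rangle^{1/2}\le\varepsilon$. Averaging over $c$ and adding Eq.~\eqref{eq:pm} gives secrecy $4\varepsilon$. The verification hash gives correctness $\varepsilon$, which completes the proof.

To find the asymptotic rate, let $Q_s$, $Q_d$ and $Q_l$ be the gains (detections per pulse) of the three settings, and $Q_m$ the multi-photon part of $Q_s$. For $N\to\infty$ with $z=N^{-1/2}$, Eq.~\eqref{eq:mU} becomes
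\begin{equation}
Q_m\le\frac{tQ_s+(1-t)e^\lambda Q_l-Q_d+\delta}{t(1-t)}.
\end{equation}
On an honest channel with background probability $Y_0$, $k$ photons cause a click with probability $1-(1-Y_0)(1-\eta)^k$. The gain is concave in the attenuator setting, so $Q_d\ge tQ_s+(1-t)Y_0$. Also $Q_l\le Y_0+\eta\lambda$. The data therefore certify
\begin{equation}
Q_m\le\frac{(e^\lambda-1)Y_0+e^\lambda\lambda\eta}{t}+\frac{t^{J-1}G_J}{J!\,(1-t)}.
\label{eq:Qmt}
\end{equation}
For $J=2$ and a flat lamp, $\lambda/t\to G_2D$ as $t\to0$, and so
\begin{equation}
Q_m\le Q_m^U=G_2D\,(\eta+Y_0).
\label{eq:Qm}
\end{equation}
Letting $q,K_s\to1$ and $u\to0$ after $N\to\infty$, the key per pulse approaches
\begin{equation}
R=(Q_s-Q_m^U)\Big[1-H\Big(\frac{EQ_s}{Q_s-Q_m^U}\Big)\Big]-fQ_sH(E),
\label{eq:R}
\end{equation}
where $E$ is the error ratio in either basis and $f$ is the error-correction inefficiency. The decoy-free rate is the same formula with $G_2/2$ in place of $Q_m^U$. The improvement is that Eq.~\eqref{eq:Qm} decreases with the transmittance.

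\section{Mode-selective attacks}
\label{sec:attack}

We now show that the lamp cannot be omitted, and that Eq.~\eqref{eq:Qm} is nearly optimal for this protocol. Let $F$ project onto $D$ modes, and let Bob's detectors be insensitive to the mode. Consider a source with at most two photons, whose one-photon pulses occupy a mode $a$. At attenuator setting $t$, the honest channel delivers two photons with probability $p_2\eta^2t^2$, and one photon with probability
\begin{equation}
\eta\mu t-2p_2\eta^2t^2.
\label{eq:honest}
\end{equation}
Eve measures the photon number in each mode, which leaves the polarization intact. She forwards some photons without loss and stores the others.

First, suppose that Alice has no lamp. Let the two-photon pulses have one photon in $a$ and one in an orthogonal mode $b$, as an idealization of re-excitation, and let $y=\eta\mu/p_2\le1$. Eve blocks a lone photon in $a$, and forwards a lone photon in $b$ with probability $y$. From a pair she forwards both photons with probability $\eta^2$, and exactly one with probability $y-2\eta^2$. The latter is non-negative because $\mu\ge2p_2$. Bob receives one photon with probability
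\begin{equation}
p_2t(1-t)y+p_2t^2(y-2\eta^2),
\end{equation}
which equals Eq.~\eqref{eq:honest} for every $t\in[0,1]$.

Bob's photon statistics are thus exactly those of the honest channel, including the coincidences monitored in Ref.~\cite{cholsuk}. A conventional decoy analysis would attribute almost all signal detections to single photons, yet all of them come from pairs. If Alice instead draws her key from attenuated pulses, the single-photon gain is $\eta\mu t(1-t)\le\eta\mu/4$. For $\mu=0.4$ and $g^{(2)}(0)=0.015$, this attack is possible beyond 25.3~dB of loss. It concerns attenuated decoys, and we make no claim about the pump-modulated experiments of Refs.~\cite{bloom,barnes}.

Second, suppose that Alice has a flat lamp of any brightness. Let both photons of a pair occupy $b$, and assume $D\ge3$, $2p_2(D-2)\le p_1$ and $\eta\le1/(2D)$. Eve forwards a lone photon in $a$, in $b$, or in a third mode $c$ with probability
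\begin{gather}
y_a=\eta-\frac{2p_2\eta(D-2)}{p_1},\qquad y_b=\eta(D-1),\nonumber\\
y_c=\eta-y_a,
\end{gather}
and blocks lone photons in all other modes. These satisfy $p_1y_a+2p_2y_b=\eta\mu$ and $y_a+y_b+y_c=\eta D$.

From any pair she forwards both photons with probability $\eta^2$. She forwards exactly one with probability $2y_b-2\eta^2$ if both are in $b$, and $y'$ otherwise. She sets $y'$ so that the average over the $D(D+1)/2$ occupation patterns is $2\eta(1-\eta)$. This gives $0\le y'\le2\eta(1-\eta)$, because
\begin{equation}
2\eta(1-\eta)\le2y_b-2\eta^2\le\eta(1-\eta)D(D+1).
\end{equation}
Pulses with more photons pass through the honest channel.

The flat lamp is uniform over the patterns of each photon number, so its statistics are unchanged. For the QD, Bob receives one photon with probability
\begin{equation}
p_1ty_a+2p_2t(1-t)y_b+p_2t^2(2y_b-2\eta^2),
\end{equation}
which is again Eq.~\eqref{eq:honest}. With $G_2=2p_2$, the multi-photon signal gain is
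\begin{equation}
Q_m=p_2(2y_b-\eta^2)=G_2\,\eta\,(D-1-\eta/2).
\label{eq:lower}
\end{equation}
No analysis of these data that holds for all mode structures can certify a smaller value, however many attenuator and lamp levels are used. At $Y_0=0$, Eqs.~\eqref{eq:Qm} and \eqref{eq:lower} differ only in having $D$ or $D-1-\eta/2$.

\section{Decoy-free and weak coherent pulsed QKD}

We use two benchmarks, both with infinite blocks and no sifting loss. Throughout, $f=1.16$, the misalignment error is 2\%, and $\eta$ includes Bob's detection efficiency. To first order in $\eta$ and $Y_0$, a pulse of mean photon number $x$ has gain $Q=Y_0+\eta x$ and error gain $EQ=Y_0/2+0.02\,\eta x$.

The first benchmark is the decoy-free QD rate $R_0$, which is the limit of the finite-key analyses in Refs.~\cite{morrison,pousa}. It is Eq.~\eqref{eq:R} with $Q_m^U$ replaced by $g^{(2)}(0)x^2/2$, where $x$ is set by attenuation. It is negative for $E>0.1$, since then $(1+f)H(E)>1$. For $E\le0.1$, concavity gives $fH(E)\ge5.4E$. We also have $H(v)\ge2v$ for $v\le1/2$. Maximizing over $x$,
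\begin{align}
R_0&\le Q-\tfrac12g^{(2)}(0)x^2-7.4\,EQ\nonumber\\
&\le0.363\,\eta^2/g^{(2)}(0)-2.7\,Y_0 .
\label{eq:R0}
\end{align}

The second benchmark is a WCP source at the same clock rate, with infinitely many decoys~\cite{lmc}. For $Y_0\ll\eta\ll1$ its rate is
\begin{equation}
R_{\rm WCP}=\eta\max_x\big\{xe^{-x}[1-H(E)]-fxH(E)\big\}.
\label{eq:wcp}
\end{equation}
This is $\eta/e$ at $E=0$. At $E=2\%$ it is $0.185\,\eta$, attained at $x\approx0.64$.

\section{Results and discussion}

We take the QD projected in Ref.~\cite{source}, with $\mu=0.4$ and $g^{(2)}(0)=0.015$, so that $G_2=2.4\times10^{-3}$. We assume a flat lamp, $D=10$, and a mean photon number $\mu_F=0.35$ after the filter. For example, a Lorentzian filter nine natural linewidths wide, followed by a gate of 4.4 lifetimes, has $D=4.4\times9/4=9.9$. It transmits $0.9-(9/8)^2e^{-4.4}\approx0.88$ of a lifetime-limited photon. A broadened emission line would need a larger $D$.

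\begin{table*}
\caption{Key length $L$ from Eq.~\eqref{eq:key} for a 100~s pass at 76.4~MHz, evaluated at the expected counts of the first-order channel model with $\Lambda=fn_sH(E)$. For $J=2$, $t=0.02$ and $(K_s,K_d,K_l)=(0.6,0.25,0.15)$. For $J=3$, $t=0.3$ and $(K_s,K_d,K_l)=(0.8,0.15,0.05)$. Parameters are not optimized, and $L$ is rounded down. The last column is the upper bound of Eq.~\eqref{eq:R0} times $N$.}
\label{tab:key}
\begin{ruledtabular}
\begin{tabular}{ccccrrrrcccc}
Loss & $J$ & $z$ & $u$ & $n_s$ & $n_d$ & $n_l$ & $n_e$ & $m^U$ & $\Phi^U$ & $L$ & Decoy-free\\
\hline
35 dB & 2 & 0.02 & 0.3 & 327\,642 & 3\,928 & 845 & 829 & $1.60\times10^5$ & $1.11\times10^4$ & $4.5\times10^4$ & 0\\
30 dB & 3 & 0.003 & 0.2 & 1\,373\,000 & 77\,745 & 3\,182 & 2\,292 & $2.15\times10^5$ & $3.60\times10^4$ & $6.8\times10^5$ & $<1.7\times10^5$\\
35 dB & 3 & 0.006 & 0.3 & 436\,856 & 25\,087 & 1\,173 & 829 & $8.34\times10^4$ & $1.48\times10^4$ & $1.8\times10^5$ & 0\\
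40 dB & 3 & 0.01 & 0.4 & 140\,820 & 8\,435 & 538 & 367 & $3.69\times10^4$ & $7.58\times10^3$ & $3.0\times10^4$ & 0\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Asymptotically, Eq.~\eqref{eq:Qm} limits multi-photon pulses to a fraction $G_2D/\mu_F\approx7\%$ of the detections, at any loss. With negligible background and $E=2\%$, Eq.~\eqref{eq:R} gives $R\approx0.22\,\eta$. This exceeds the WCP rate $0.185\,\eta$ however small $\eta$ becomes, whereas the ratio of the decoy-free rate to the WCP rate tends to zero. Without errors, $R/\eta\to\mu_F-G_2D$, so the QD surpasses the limit $\eta/e$ at high loss whenever $\mu_F-G_2D>1/e$. An analysis that assumes one yield per photon number avoids the term $G_2D$, but Sec.~\ref{sec:attack} shows that nearly all of this term is unavoidable for our protocol once that assumption is dropped.

Table~\ref{tab:key} gives finite key lengths for $N=7.64\times10^9$, $q=0.8$, $\varepsilon=10^{-10}$ and $Y_0=10^{-6}$, which corresponds to 200~Hz of background in a 5~ns window. The entries are direct evaluations of Eqs.~\eqref{eq:key}--\eqref{eq:phi}. At 35~dB, Eq.~\eqref{eq:R0} is already negative. Our protocol gives $4.5\times10^4$ bits there from the same two QD parameters, $\mu$ and $g^{(2)}(0)$.

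With $J=2$, the last term of Eq.~\eqref{eq:Qmt} requires $t\lesssim\eta\mu_F/G_2$. Decoy counts then become scarce at high loss, so the linear law needs long blocks. A three-fold coincidence measurement relaxes this. For the $J=3$ rows we assume $g^{(3)}\le5\times10^{-4}$, an illustrative value that gives $r=4\times10^{-3}$. The key at 30~dB is then four times the asymptotic decoy-free bound, and $3.0\times10^4$ bits remain at 40~dB. Reference~\cite{source} projected a limit of 32~dB for this QD and clock rate. That figure rests on older statistical bounds and a different link model, so the last column of the table is the fairer comparison. Our claim of an advantage over WCP is asymptotic only.

\section{Conclusion}

We have shown that a faint white-light decoy gives a QD source a key rate linear in the transmittance, whatever the temporal and spectral structure of its emission. The finite-key bound is in closed form and holds against general attacks. It needs only upper bounds on low-order correlation functions of the QD, together with a calibration of the lamp. The asymptotic cost is a multi-photon fraction of about $g^{(2)}(0)\mu D$, and a matching attack shows that this is close to the best possible for the protocol.

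The proof assumes independent pulses without photon-number coherence, a mode-independent attenuator, an ideal encoder and basis-independent detection. Extending it to emitter memory, and to the passive receivers preferred on satellites~\cite{source,corrigan}, is left for future work. In an uplink, the added lamp, attenuator and filter are all located at the ground station.

\end{document}
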